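\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\meas}{\operatorname{meas}}

\title[Quartic del Pezzo surfaces with $\A_3$ singularity and four lines]
{Manin's conjecture with a power saving for all quartic del Pezzo surfaces with $\A_3$ singularity and four lines}
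\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Manin's conjecture, with a polynomial main term and a power saving, for every quartic del Pezzo surface with an $\A_3$ singularity, four lines and a smooth rational point. The ground field is any number field, and the surface need not be split. We also continue the height zeta function beyond its abscissa of convergence. For the split surface over $\Q$ studied by Le Boudec, we obtain the error term $O(B^{11/12+\eps})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT} predicts how many rational points of bounded height lie on a del Pezzo surface. Let $K$ be a number field of degree $d$, let $V\subset\mathbb{P}^4_K$ be a possibly singular quartic del Pezzo surface, and let $U$ be the complement of its geometric lines. For each place $v$, choose a norm $\|\cdot\|_v$ on $K_v^5$ (ultrametric if $v$ is finite, and the square of a norm if $v$ is complex), equal to $\max_i|x_i|_v$ for almost all $v$. Put $H(x)=\prod_v\|x\|_v$ and
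\[
N_{U,H}(B)=\#\{x\in U(K):H(x)\le B\},\qquad Z_{U,H}(s)=\sum_{x\in U(K)}H(x)^{-s}.
\]
Let $\rho$ be the Picard rank over $K$ of the minimal desingularization $\widetilde V$. If $V$ has a smooth rational point, the strong form of the conjecture states that
\begin{equation}\label{strong}
N_{U,H}(B)=BP(\log B)+O(B^{1-\delta})
\end{equation}
for some $\delta>0$, where $P$ has degree $\rho-1$ and its leading coefficient is the constant $c_{V,H}$ of Peyre \cite{Pey}.

Let us review the closest results on singular quartic surfaces. Harmonic analysis settles the conjecture for toric surfaces \cite{BT} and for equivariant compactifications of $\mathbb{G}_a^2$ \cite{CLT}. Over $\Q$, la Bret\`eche and Browning proved \eqref{strong} for a split surface of type $\mathbf{D}_5$ with any $\delta<1/12$ \cite{BB1}, and for a non-split surface of type $\mathbf{D}_4$ with any $\delta<3/32$ \cite{BB2}. Over other fields, torsors have given the leading term with a logarithmic saving. Derenthal and Frei \cite{DF1,DF2} treated five split surfaces over imaginary quadratic fields, including the type $\A_3$ with \emph{five} lines. Over all number fields, the type $\A_3+\A_1$ is due to Frei and Pieropan \cite{FP} in the split case and to Derenthal and Pieropan \cite{DP} otherwise.

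This paper concerns the type $\A_3$ with \emph{four} lines, which these works do not cover. For the split surface
\[
V_0:\qquad x_0x_1-x_2^2=(x_0+x_1+x_3)x_3-x_2x_4=0
\]
over $\Q$ and the usual height, Le Boudec \cite{LB} proved that $N_{U,H}(B)=c_{V_0,H}B(\log B)^5+O(B(\log B)^4)$. We obtain the strong form of the conjecture for all surfaces of this type.

\begin{theorem}\label{main}
Let $V\subset\mathbb{P}^4_K$ be a quartic del Pezzo surface with a smooth rational point which, over $\overline K$, has singularity type $\A_3$ and four lines. There is $\delta>0$, depending only on $d$, such that for every height $H$ as above we have
\[
N_{U,H}(B)=BP(\log B)+O(B^{1-\delta}),
\]
where $P$ has degree $\rho-1$ and leading coefficient $c_{V,H}$. Moreover, $Z_{U,H}(s)$ extends meromorphically to $\Re s>1-\delta$, with no pole other than $s=1$.
\end{theorem}

The rank $\rho$ lies between $3$ and $6$. For instance, $\rho=3$ for the surface $x_0^2+x_1^2=x_2^2$, $x_3^2-x_0x_1=x_2x_4$ over $\Q$. The exponent $\delta$ is effective but small. For $V_0$ we do much better.

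\begin{theorem}\label{explicit}
For $V=V_0$, $K=\Q$ and the usual height, we have, for every $\eps>0$,
\[
N_{U,H}(B)=BP(\log B)+O(B^{11/12+\eps}).
\]
The error term is not $o(B^{2/3})$.
\end{theorem}

We do not determine the optimal exponent, which thus lies in $[2/3,11/12]$. The conic $x_3=x_4=0$, which is left out in \cite{LB}, is included in our count. It affects only the constant term of $P$.

We use no torsor. The additive group acts on $V$, and its orbits in $U$ are indexed by a torus of dimension one. We apply Poisson summation along the orbits, in the spirit of \cite{CLT,TT}, and treat the zero frequency as in \cite{BT}. The other frequencies are sums over roots of quadratic congruences, in which the numerator of the phase is conjugate to the modulus. Reciprocity, used as in Hooley's work \cite{Hoo}, turns them into exponential sums whose length is the square root of the length of the complete sum, so that completion gives nothing. The main new ingredient is Lemma~\ref{key}, which saves a power in these sums. The non-zero frequencies then contribute a multiple of $B$, comparable to the ``$\beta$-terms'' of \cite{BB1,BB2}.

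Section~\ref{prelim} contains the analytic lemmas. Sections~\ref{param} and~\ref{peyre} describe the surfaces and Peyre's constant. The two theorems are proved in Sections~\ref{proof1} and~\ref{proof2}.

We write $\sigma=\Re s$ and $\e(x)=\exp(2\pi ix)$. The absolute norm of an ideal or an element is $\N$, taken non-negative, and a bar over an integer denotes a modular inverse. The letters $C$ and $\delta$ stand for positive constants which depend only on $d$ and may change from line to line. Implied constants may depend on $K$, $V$, $H$ and $\eps$.

\section{Exponential sums and Dirichlet series}\label{prelim}

The first lemma is a simple case of the determinant method of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{cong}
Let $q$ be squarefree. Let $f\in\Z[X_1,\dots,X_r]$ have degree at most $2$ and be a non-zero polynomial modulo each $p\mid q$. In a box whose sides are all at least $J\ge1$, the proportion of integral points at which $q\mid f$ is $O_r(J^{-1}+q^{-c})$, where $c=c(r)>0$.
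\end{lemma}

\begin{proof}
Let $\ell=\binom{r+2}{2}$. We may assume that $q$ is large and, after subdividing and translating, that the box is a cube of side $J_0=\min(J,q^{1/(3\ell)})$ near the origin. Evaluate the $\ell$ monomials of degree at most $2$ at $\ell$ solutions. The determinant obtained is divisible by $q$ and is $O(J_0^{2\ell})$, so it vanishes. Hence all the solutions are zeros of one non-zero rational polynomial of degree at most $2$, and there are $O(J_0^{r-1})$ of them.
\end{proof}

Fix a quadratic \'etale $K$-algebra $F$, with involution $\eta\mapsto\eta^*$. Write $F=\prod F_i$ as a product of one or two fields, and put $r_i=[F_i:\Q]$ and $r=2d$. Integral bases of the $F_i$ identify $\OO_F$ with $\Z^r$, and $|\cdot|$ denotes the supremum norm. Let $\fq=\prod\fq_i$ be an ideal of $\OO_F$, coprime to $\fq^*$, whose norm $q$ is squarefree. Let $y:\OO_F\to\Z/q\Z$ be reduction modulo $\fq$, and put $x(\eta)=y(\eta^*)$. The linear forms $x$ and $y$ are independent modulo each $p\mid q$. Set
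\[
\Lambda=\max_i(\N\fq_i)^{1/r_i}\ge q^{1/r}.
\]
The lattice $\fq_i$ has a basis of vectors of size $O((\N\fq_i)^{1/r_i})$. Thus a cube of side $O(\Lambda)$ contains $O(\Lambda^r/q)$ elements of each class modulo $\fq$.

\begin{lemma}\label{key}
There is $\kappa=\kappa(d)>0$ with the following property. Let $f\in(\Z/q\Z)[X]$ have degree at most $2$ and be non-constant modulo each $p\mid q$. Let $m\le q^\kappa$ be a positive integer coprime to $q$. Let $\mathcal B\subset\OO_F$ be the intersection of a class modulo $m$ with a box whose sides are all at least $\Lambda q^{-\kappa}$. Then
\[
\sum_{\substack{\eta\in\mathcal B\\ \gcd(y(\eta),q)=1}}\e\biggl(\frac{f(x(\eta))\overline{y(\eta)}}{q}\biggr)\ll q^{-\delta}\,\#\mathcal B.
\]
\end{lemma}

\begin{proof}
We use the shift by products of Vinogradov, Burgess and Karatsuba, which Friedlander and Iwaniec \cite{FI} applied to Kloosterman fractions. We may assume that $q$ is large, that $\kappa\le1/(8r)$, and that the sides of the box are at most $2\Lambda q^{-\kappa}$. Put $J=\lceil q^\kappa\rceil$. Let $\mathcal A$ be the set of $\alpha\in m\OO_F$ with $|\alpha|\le\Lambda q^{-3\kappa}$ and $y(\alpha)$ invertible. The sieve of Eratosthenes along the progressions $\alpha+m\Z$ shows that the last condition holds with frequency $\gg q^{-\eps}$. Hence
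\[
M:=\#\mathcal A\,\#\mathcal B\gg\Lambda^{2r}q^{-6r\kappa-\eps}.
\]
For $\alpha\in\mathcal A$ and $1\le j\le J$, replacing $\eta$ by $\eta+j\alpha$ changes the sum by $O(q^{-\kappa}\#\mathcal B)$. To a pair $(\eta,\alpha)$ we attach the residues
\[
D=y(\eta)\overline{y(\alpha)},\qquad z=x(\eta)-Dx(\alpha),\qquad A=f(z)\overline{y(\alpha)}.
\]
We have $y(\eta+j\alpha)=(j+D)y(\alpha)$ and $x(\eta+j\alpha)=z+(j+D)x(\alpha)$. As $\deg f\le2$, the numerator of the phase at $\eta+j\alpha$ is $A\overline{(j+D)}$ plus an affine function of $j$. It is therefore enough to prove that
\begin{equation}\label{goal}
\sum_{(\eta,\alpha)\in\mathcal B\times\mathcal A}G(A,D)\ll MJq^{-\delta},\qquad
G(A,D)=\sup_{\beta\in\R}\Biggl|\sum_{\substack{j\le J\\ \gcd(j+D,q)=1}}\e\biggl(\beta j+\frac{A\overline{(j+D)}}{q}\biggr)\Biggr|.
\end{equation}

\emph{A moment of $G$.} Let $k=\lceil1/\kappa\rceil$. The $k$-th power of the inner sum has at most $kJ$ frequencies in $\beta$. Cauchy's inequality and orthogonality give
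\[
\sum_{A,D}G(A,D)^{2k}\le kJq\,\#\Bigl\{(j_1,\dots,j_{2k},D):\sum_{i\le k}\overline{(j_i+D)}\equiv\sum_{i>k}\overline{(j_i+D)}\bmod q\Bigr\}.
\]
The $O(J^k)$ tuples $(j_i)$ in which no value occurs exactly once contribute $O(J^kq)=O(J^{2k})$ to this count. Suppose that $j_1$, say, occurs once, and let $\Pi=\prod_{i>1}(j_i-j_1)$. Clearing denominators gives a polynomial in $D$ whose value at $-j_1$ is $\pm\Pi$. It has $O(q^\eps\gcd(q,\Pi))$ roots modulo $q$. Since $\sum_{0<|h|\le J}\gcd(q,h)\ll Jq^\eps$, we obtain
\begin{equation}\label{moment}
\sum_{A,D}G(A,D)^{2k}\ll q^{1+\eps}J^{2k+1}.
\end{equation}

\emph{The multiplicity of $(A,D)$.} For fixed $\alpha$, the residue $z$ is a linear form in $\eta$ which is non-zero modulo each $p\mid q$. Apply Lemma~\ref{cong} to $f(z)$ and to each divisor of $q$ exceeding $q^{1/8}$. It shows that only $O(Mq^{-\delta})$ pairs have $\gcd(A,q)>q^{1/8}$, and we discard them. We claim that any other value $(A,D)$ is taken
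\begin{equation}\label{mult}
O(\Lambda^{2r}q^{-1-c})
\end{equation}
times, where $c=c(d)>0$ does not depend on $\kappa$.

Choose $i$ with $q_i=\N\fq_i\ge q^{1/2}$. By the pigeonhole principle there is a non-zero $(\eta_0,\alpha_0)\in\OO_{F_i}^2\subset\OO_F^2$ of size $O(q_i^{1/(2r_i)})$ with $y(\eta_0)=Dy(\alpha_0)$. A prime factor of $\fq_i$ which divides $\alpha_0$ also divides $\eta_0$, so $\gcd(y(\alpha_0),q_i)\ll q_i^{1/2}$. The product $q'$ of the primes $p\mid q$ with $p\nmid Ay(\alpha_0)$ is therefore $\gg q^{1/8}$.

Let $\mathcal L$ be the set of pairs $(\eta,\alpha)$ with $y(\eta)=Dy(\alpha)$ at distance $O(\Lambda)$ from $\mathcal B\times\mathcal A$. Then $\#\mathcal L\ll\Lambda^{2r}/q$. Take any $\mu\in\OO_F$ with $|\mu|\le\Lambda^{1/2}$. Each pair with value $(A,D)$ can be written as $(\eta,\alpha)+\mu(\eta_0,\alpha_0)$ with $(\eta,\alpha)\in\mathcal L$, and then
\[
f\bigl(x(\eta-D\alpha)+x(\eta_0-D\alpha_0)x(\mu)\bigr)-Ay(\alpha)-Ay(\alpha_0)y(\mu)=0.
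\]
Since $x$ and $y$ are independent, the left side is a non-zero polynomial in the coordinates of $\mu$ modulo each $p\mid q'$. By Lemma~\ref{cong}, for fixed $(\eta,\alpha)$ it vanishes for a proportion $O(q^{-c})$ of the $\mu$. Averaging over $\mu$ proves \eqref{mult}.

By H\"older's inequality, \eqref{moment} and \eqref{mult}, the remaining pairs contribute
\[
\ll MJ\bigl(q^{(6r+1)\kappa-c+\eps}\bigr)^{1/(2k)}
\]
to \eqref{goal}. It suffices to take $\kappa<c/(6r+1)$.
\end{proof}

The next lemma is needed only for Theorem~\ref{explicit}. A semialgebraic set or function will always be one defined by $O(1)$ polynomials of degree $O(1)$.

\begin{lemma}\label{weil}
Let $c\ge1$ and $A$ be integers, $\beta\in\R$ and $Z,\Gamma\ge1$. Let $f$ be a semialgebraic function on an interval $I$ of length at most $Z$, with $|f|\le\Gamma$. Then
\[
\sum_{\substack{n\in I\\ \gcd(n,c)=1}}\e\Bigl(\frac{A\overline n}{c}+\beta n+f(n)\Bigr)\ll(cZ\Gamma)^\eps\gcd(A,c)^{1/2}\bigl(Zc^{-1/2}+(\Gamma c)^{1/2}\bigr).
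\]
\end{lemma}

\begin{proof}
For $f=0$, completion and Weil's bound \cite[Chapters 11 and 12]{IK} give $O((1+|I|/c)\gcd(A,c)^{1/2}c^{1/2+\eps})$, uniformly in $\beta$. In general we may assume that $f'$ exists, is monotonic and has constant sign. The part of $I$ where $|f'|>\Gamma$ has length $O(1)$. Cut the rest into one interval where $|f'|\le1/Z$ and $O(\log 2Z\Gamma)$ intervals where $|f'|\asymp\lambda$ for some $\lambda$. Each of the latter has length $O(\Gamma/\lambda)$. It is thus a union of $O(\Gamma^{1/2})$ intervals of length at most $\Gamma^{1/2}/\lambda$, on which $f'$ varies by at most $\lambda\Gamma^{-1/2}$. On every piece, $f$ differs from a linear function by a function of total variation $O(1)$. Partial summation concludes the proof.
\end{proof}

We call a function $f(s)$ \emph{admissible with bound $A$} if $(s-1)^\rho f(s)$ extends holomorphically to $1-\delta\le\sigma\le2$ and is $O(A|s|^C)$ there.

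\begin{lemma}\label{convex}
Let $0<w_j\le1\le R_j$. Suppose that, uniformly in $j$, the function $f_j$ is admissible with bound $AR_j$, and that $f_j(s)\ll_\eps Aw_j|s|^C$ for $1+\eps\le\sigma\le2$. If $\sum_jw_j^{1-\vartheta}R_j^\vartheta\le A'$ for some $\vartheta=\vartheta(d)\in(0,1)$, then $\sum_jf_j$ is admissible with bound $AA'$. The series $\sum_j(s-1)^\rho f_j(s)$ converges uniformly near $s=1$.
\end{lemma}

\begin{proof}
Take $\eps=\vartheta\delta/2$. By the three lines theorem, $(s-1)^\rho f_j(s)\ll Aw_j^{1-\vartheta}R_j^\vartheta|s|^C$ for $1-\vartheta\delta/2\le\sigma\le2$.
\end{proof}

Finally we recall a standard Tauberian statement. Let $N(B)$ be non-decreasing and zero for small $B$, and let $f(s)=\int B^{-s}\D N(B)$ converge for $\sigma>1$. Suppose that $f$ extends to $\sigma\ge1-\delta>0$ with polynomial growth and no pole other than $1$, and that $f(s)\ll|s|^\mu$ for $\sigma=1-\delta$, where $\mu>0$. Then
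\begin{equation}\label{tauber}
N(B)=\operatorname*{Res}_{s=1}\frac{f(s)B^s}{s}+O\bigl(B^{1-\delta/(1+\mu)+\eps}\bigr).
\end{equation}
Indeed, smoothing the cutoff from above and below at relative scale $1/J$ and moving the contour gives the error $O(B^{1+\eps}/J+B^{1-\delta}J^\mu)$.

\section{The parametrization}\label{param}

\begin{lemma}\label{normal}
Let $V$ be as in Theorem~\ref{main}. There are a quadratic \'etale $K$-algebra $F$ and $\theta\in\OO_F\cap F^\times$ such that, in suitable coordinates $(z,x_2,x_3,x_4)\in F\times K^3$, the surface $V$ is given by
\[
zz^*=x_2^2,\qquad x_3^2-\Tr_{F/K}(\theta z^2)=x_2x_4,
\]
and $U$ is given by $x_2\ne0$.
\end{lemma}

\begin{proof}
Over $\overline K$, the surface is projectively equivalent to $V_0$. This is the Segre symbol $[(21)11]$ in the classification \cite[Chapter XIII, \S11]{HP}. The pencil of quadrics through $V_0$ has a unique member of rank $3$, and the other members have rank $1$ on its vertex. So $V$ has equations over $K$ of the form
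\[
f_1(x_0,x_1,x_2)=0,\qquad x_3^2-f_2(x_0,x_1,x_2)=x_2x_4.
\]
The hyperplane $x_2=0$ is tangent to the second quadric at the singular point. As on $V_0$, it cuts out the four lines. Hence $f_1(x_0,x_1,0)$ is non-degenerate and coprime to $f_2(x_0,x_1,0)$, and we may assume that $f_1=f(x_0,x_1)-x_2^2$. A smooth rational point of $V$ gives a rational point on the conic $f_1=0$, and hence infinitely many. So $f$ represents $1$ and is the norm form of some $F$. Every quadratic form on $F$ is $\Tr(\theta z^2)$ plus a multiple of the norm. We conclude by subtracting a multiple of $f_1$ from $f_2$, changing $x_4$, and rescaling $x_3$ and $x_4$.
\end{proof}

Let $T$ be the torus $tt^*=1$. We identify $U$ with $T\times\mathbb{G}_a$, and put
\[
H_v(t,u)=\|(t,1,u,u^2-\Tr(\theta t^2))\|_v,\qquad M_v(t)=\max_{w\mid v}|t|_w.
\]
Here and below $w$ denotes a place of $F$. Translations of $u$ act linearly on the vector above. We also introduce the quartic \'etale algebra $F'=F[X]/(X^2-\theta)$, in which $\sqrt\theta$ is the class of $X$.

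Let $\psi=\prod\psi_v$ be the standard character of $\mathbb{A}_K/K$, and let $\psi_w=\psi_v\circ\Tr_{F_w/K_v}$. Give $K_v$ the self-dual measure $\D u$, and give $T(K_v)$ the measure $\D^\times t$ attached to a fixed invariant form over $K$. Fix a finite set $S$ of places containing those which are infinite or divide $2\,\N\theta\operatorname{disc}(F/\Q)$. We take $S$ so large that the invariant form has good reduction outside $S$, that each ideal class of $F'$ contains an integral ideal supported above $S$, and that
\[
H_v(t,u)=\max\{M_v(t),|u|_v,|u^2-\Tr(\theta t^2)|_v\}\qquad(v\notin S).
\]
For $v\in S$ this holds up to bounded factors. We write $H=H_SH^S$ for the products over $v\in S$ and $v\notin S$.

\begin{lemma}\label{local}
Let $v\notin S$ have norm $q$, and let $M_v(t)=q^m$. If $m=0$, let $\mathcal R=\emptyset$. Otherwise $v$ splits in $F$; let $w\mid v$ be the place with $|t|_w>1$, and let $\mathcal R\subset F_w=K_v$ be the set of $\nu t$ with $\nu^2=\theta$. Then
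\begin{equation}\label{balls}
H_v(t,u)^{-s}=(1-q^{-s})\sum_{c\in\mathcal R}\sum_{0\le j<m}\frac{\mathbf 1_{|u-c|_v\le q^j}}{q^{(m+j)s}}+(1-q^{-2s})\sum_{j\ge m}\frac{\mathbf 1_{|u|_v\le q^j}}{q^{2js}}.
\end{equation}
\end{lemma}

\begin{proof}
If $m>0$, then $\Tr(\theta t^2)$ differs from the $w$-component of $\theta t^2$ by an integer of $K_v$. So $H_v=q^m\max(1,|u-c|_v)$ if $|u-c|_v<q^m$ for some $c\in\mathcal R$, and this $c$ is unique. In all other cases $H_v=\max(q^m,|u|_v)^2$. The sums in \eqref{balls} telescope to these values.
\end{proof}

The transform $\widehat H_v(t,n;s)=\int H_v(t,u)^{-s}\psi_v(nu)\D u$ is therefore
\begin{equation}\label{fourier}
(1-q^{-s})q^{-ms}\sum_{c\in\mathcal R}\psi_v(nc)\sum_{\substack{0\le j<m\\ j\le v(n)}}q^{j(1-s)}+(1-q^{-2s})\sum_{m\le j\le v(n)}q^{j(1-2s)}.
\end{equation}
Let $\sigma\ge9/10$ and $\sigma'=\min(\sigma,2\sigma-1)$. Then $\widehat H_v(t,n;s)\ll(m+1)q^{-m\sigma'}$, and
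\begin{equation}\label{zero}
\widehat H_v(t,0;s)=O(q^{-2\sigma'})+\begin{cases}1+q^{1-2s}&\text{if }m=0,\\ \#\mathcal R\,q^{-s}+q^{1-2s}&\text{if }m=1.\end{cases}
\end{equation}

\begin{lemma}\label{converge}
The series $\sum_{x\in U(K)}H_S(x)^{-3/4}H^S(x)^{-1-\eps}$ converges for every $\eps>0$.
\end{lemma}

\begin{proof}
Translating $u$ by an element of a compact subset of $\mathbb{A}_K$ changes the summand by a bounded factor. So the sum over $u\in K$ is bounded by a constant times the integral over $\mathbb{A}_K$. We have $\meas\{u:|u^2-b|_v\le Y\}\ll Y^{1/2}$ uniformly in $b$. With the bounds above, the integral is thus
\[
\ll(\N\fa)^{-1-\eps/2}\prod_{v\in S}M_v(t)^{-1/4},
\]
where $\fa\subset\OO_F$ is the denominator of $t$ outside $S$. For fixed $\fa$, the point $t$ runs over a coset of the group of $S$-units of $T$. By the unit theorem, the sum of the last product over such a coset is $O(1)$.
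\end{proof}

\section{Calculation of Peyre's constant}\label{peyre}

Over $\overline K$, the complement of $U$ in $\widetilde V$ consists of a chain $E_1,E_0,E_2$ of $(-2)$-curves and of four lines $\ell_1,\dots,\ell_4$ (see \cite{CT}). The coordinate $t$ on $T\simeq\mathbb{G}_m$ and the anticanonical section $x_2$ have divisors
\[
(E_1+\ell_1+\ell_2)-(E_2+\ell_3+\ell_4)\qquad\text{and}\qquad 2E_0+2E_1+2E_2+\ell_1+\dots+\ell_4.
\]
These can be read from the monomials for $x_0$ and $x_2$ in \cite[Section 3]{LB}. Since $U\simeq\mathbb{G}_m\times\mathbb{G}_a$, the seven curves generate the geometric Picard group, and $\operatorname{div}(t)$ is the only relation. A basis is given by $E_0$, the fibre class $\mathcal F=E_1+\ell_1+\ell_2$ and the four lines. The Galois group fixes the first two classes and permutes the lines as it permutes the $K$-homomorphisms $F'\to\overline K$. Hence $\beta(\widetilde V)=1$, the $L$-function of the Picard group is $\zeta_K^2\zeta_{F'}$, and
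\[
\rho=2+l,
\]
where $l$ is the number of field factors of $F'$.

The geometric effective cone is generated by the seven negative curves \cite{DJT}. Over $K$ it is generated by the sums of their orbits. Let $\alpha^*=(\rho-1)!\,\alpha(\widetilde V)$, which is the integral of $\exp\langle K_{\widetilde V},y\rangle$ over the dual cone. If $F$ is a field, the orbit sums are independent. They span a subgroup of index $2$, because $E_1+E_2=2\mathcal F-\sum\ell_i$. Therefore
\begin{equation}\label{alpha1}
\alpha^*=\frac12\cdot\frac1{2\cdot2}=\frac18.
\end{equation}
If $F=K^2$, let $l_i$ be the number of factors of $F'$ above $F_i$. Then $\alpha^*=\frac12\int_0^\infty f_1f_2$, where the variable is $\langle\mathcal F,y\rangle$ and $f_i$ is the convolution on $\R_{>0}$ of $\exp(-2y)$ with $l_i$ copies of $\exp(-y)$. Plancherel's formula gives
\begin{equation}\label{alpha2}
\alpha^*=\frac1{4\pi}\int_\R\frac{\D\tau}{(4+\tau^2)(1+i\tau)^{l_1}(1-i\tau)^{l_2}}.
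\end{equation}
For $l_1=l_2=2$ this equals $1/36$, in agreement with the value $\alpha(\widetilde V)=1/4320$ in \cite{LB}.

The local densities are $\omega_v=\int_{U(K_v)}H_v^{-1}\D^\times t\D u$. The surface is rational, so it satisfies weak approximation. Thus
\begin{equation}\label{constant}
c_{V,H}=\frac{\alpha^*\omega^S}{(\rho-1)!}\prod_{v\in S}\omega_v,\qquad
\omega^S=\lim_{s\to1}(s-1)^\rho\zeta_K^S(s)^2\zeta_{F'}^S(s)\prod_{v\notin S}\frac{\omega_v}{\zeta_{K,v}(1)^2\zeta_{F',v}(1)},
\end{equation}
where a superscript $S$ means that the Euler factors above $S$ are omitted.

\section{Proof of the main theorem}\label{proof1}

\subsection{First steps of the proof}

We first replace $H_S^{-s}$ by a test function. Let $\Sigma\supset S$ be finite and $K_\Sigma=\prod_{v\in\Sigma}K_v$. A function $\phi$ on $U(K_\Sigma)$, smooth in the archimedean variables, has \emph{size $R$} if
\begin{itemize}
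\item it vanishes unless $\prod_{v\in\Sigma}\max(M_v(t),|u|_v)\le R$;
\item for some positive integer $m\le R$ divisible by the finite places of $\Sigma$, it is invariant at these places under the subgroup $t\equiv1$, $u\equiv0\bmod m$ of $T\times\mathbb{G}_a$.
\end{itemize}
The same definition, without $u$, applies on $T(K_\Sigma)$. We write $\|\phi\|_k$ for the supremum of the invariant derivatives of $\phi$ of order at most $k$.

\begin{proposition}\label{smooth}
If $\phi$ has size $R$ on $U(K_S)$, then $Z(\phi,s)=\sum_{x\in U(K)}\phi(x)H^S(x)^{-s}$ is admissible with bound $R^C\|\phi\|_C$, and
\[
\lim_{s\to1}(s-1)^\rho Z(\phi,s)=\alpha^*\omega^S\int_{U(K_S)}\phi\D^\times t\D u.
\]
\end{proposition}

Our estimates concern bounded linear functionals of the test function. They therefore apply also to test functions which depend holomorphically on $s$, with fixed $R$ and $m$.

Put $\Phi_n(t)=\int_{K_S}\phi(t,u)\psi(nu)\D u$. For $\sigma>1$, Poisson summation in $u$ gives
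\begin{equation}\label{poisson}
Z(\phi,s)=\sum_{n\in K}Z_n(s),\qquad Z_n(s)=\sum_{t\in T(K)}\Phi_n(t)\prod_{v\notin S}\widehat H_v(t,n;s).
\end{equation}
Only $n\in(m\operatorname{disc}K)^{-1}\OO_K$ contribute. Each $\Phi_n$ has size $R$, and integration by parts gives
\begin{equation}\label{decay}
\|\Phi_n\|_j\ll_{j,k}R^C\|\phi\|_{j+k}(1+|n|)^{-k},
\end{equation}
where $|n|$ is the largest modulus of a conjugate of $n$. This and the proof of Lemma~\ref{converge} justify \eqref{poisson}.

\subsection{Summation of the zero frequency}\label{zerofreq}

We show that $Z_0$ satisfies both assertions of Proposition~\ref{smooth}, by Poisson summation on $T$. The Tamagawa measure of $T$ is the product of $\D^\times t$ at $v\in S$ and of the measures giving volume $1$ to $T(\OO_v)$ at $v\notin S$, divided by the leading Laurent coefficient of $\zeta_F^S/\zeta_K^S$ at $1$.

The map $a\mapsto a^*/a$ sends the id\`eles of $F$ onto $T(\mathbb{A}_K)$. So a character $\chi$ of $T(\mathbb{A}_K)/T(K)$ is a Hecke character of $F$. Only characters unramified outside $S$ occur. By \eqref{zero}, the Fourier transform at $\chi$ of $\prod_{v\notin S}\widehat H_v(t,0;s)$ is
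\begin{equation}\label{euler}
\zeta_K^S(2s-1)\,L_F^S(2s-1,\chi)\,L_{F'}^S(s,\chi\circ N_{F'/F})\,G(s,\chi),
\end{equation}
where the Euler product $G$ is holomorphic and uniformly bounded for $\sigma\ge9/10$. If $F=K^2$, this remains true for $\chi|\cdot|^z$ with $|\Re z|\le1/10$. The value $G(1,1)$ is the infinite product in \eqref{constant}.

The characters which occur have conductor $O(R^C)$. Among those trivial on the diagonal $\R_{>0}$, at most $O((RJ)^C)$ have archimedean parameters of size $J\ge1$. For parameters of this size, including $\Im z$, the transform of $\Phi_0$ is $O(R^C\|\phi\|_kJ^{-k})$. The $L$-functions, with their poles removed, are $O((RJ|s|)^C)$ by the convexity bound. Taking $k$ large, all the sums and integrals below converge and satisfy the required bound.

Suppose that $F$ is a field. Then $T(\mathbb{A}_K)/T(K)$ is compact of volume $2$ \cite{Ono}, and $Z_0$ is half the sum of the Fourier transforms. Each $\chi$ is trivial on $\R_{>0}$, so \eqref{euler} has no pole other than $s=1$. Its order is less than $\rho$ unless $\chi=1$. The trivial character contributes asymptotically
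\[
\frac{\omega^S\int\phi}{2(2s-2)^2(s-1)^l},
\]
in agreement with \eqref{alpha1}.

Suppose that $F=K^2$. Then $Z_0(s)$ is the sum, over the $\chi$ trivial on $\R_{>0}$, of
\[
\frac1{2s-2}\cdot\frac1{2\pi i}\int_{\Re z=0}\frac{g_\chi(s,z)\D z}{(2s-2+z)(2s-2-z)(s-1+z)^{l_1}(s-1-z)^{l_2}}.
\]
Here $g_\chi$ is holomorphic for $\sigma\ge9/10$ and $|\Re z|\le1/10$. We have $g_1(1,0)=\omega^S\int\phi$, and $g_\chi(1,0)=0$ for $\chi\ne1$. For $1<\sigma\le41/40$, move the contour to $\Re z=1/10$. The new integral is holomorphic for $|\sigma-1|\le1/40$. So are the residues at $z=s-1$ and $z=2s-2$, except for a pole of order at most $l+1$ at $s=1$. This proves admissibility. To find the limit, put $z=i(s-1)\tau$ in the original integral and let $s\to1$ through real values. Dominated convergence and \eqref{alpha2} give the result.

\subsection{Summation of the non-zero frequencies}

Let $n\in K^\times$ have Weil height at most $R$ and be a unit outside a finite set $\Sigma\supset S$. Let $\Phi$ have size $R$ on $T(K_\Sigma)$, with $\|\Phi\|_1\le1$. Let $\fd\subset\OO_F$ be an ideal prime to $\Sigma$ with $\N\fd\le R$. Consider the triples $(\fa,\nu,t)$ in which
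\begin{itemize}
\item $\fa\subset\OO_F$ is an ideal prime to $\Sigma$ and divisible by $\fd$;
\item $\nu\in\OO_F/\fa$ satisfies $\nu^2=\theta$;
\item $t\in T(K)$ generates $\fa^*\fa^{-1}$ outside $\Sigma$.
\end{itemize}

\begin{lemma}\label{roots}
There is a constant $c_0\ll R^C$ such that, for $X\ge1$,
\[
A(X):=\sum_{\substack{(\fa,\nu,t)\\ X/2<\N\fa\le X}}\Phi(t)\prod_{w\mid\fa}\psi_w(n\nu t)=c_0X+O(R^CX^{1-\delta}).
\]
The implied constants do not depend on $\Sigma$, $n$, $\Phi$ or $\fd$.
\end{lemma}

\begin{proof}
For given $\fa$, the quotient of two contributing points $t$ has height $O(R^C)$. So $A(X)\ll R^CX^{1+\eps}$. Put $Y=X^{1/(4d)}$, $Q=X^{\delta_1}$ and $Q_0=X^{\delta_0}$, where $\delta_1$ is small in terms of $d$, and $\delta_0$ is small in terms of $d$ and $\delta_1$. We may assume that $X$ is large and that $R\le Q_0$.

\emph{Step 1: coordinates.} The map $(\fa,\nu)\mapsto\mathfrak l=(\fa,\nu-\sqrt\theta)$ identifies the pairs $(\fa,\nu)$ with ideals of $F'$ which are prime to $\Sigma$ and are divisible by no prime of $F$. We have $N_{F'/F}\mathfrak l=\fa$, and the only further condition is $\fd\mid\fa$. Fix the class of $\mathfrak l$, and write $\mathfrak l\fc=(\lambda)$ with a fixed ideal $\fc$ supported above $S$ and divisible by $2\theta$.

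To account for units, we sum over all generators $\lambda$ with a smooth weight $W(\lambda)\ge0$ satisfying $\sum_{\epsilon\in\OO_{F'}^\times}W(\epsilon\lambda)=1$. By the unit theorem, we can take $W$ to be a product over the field factors of $F'$. Each factor is invariant under $\R_{>0}$ and is supported where all conjugates have comparable moduli.

Put $a=N_{F'/F}\lambda$. Then $t=\gamma a^*/a$, where $\gamma\in T(K)$ is a unit outside $\Sigma$. The numerator and denominator of $\gamma$ have norm $O(R^C)$. In each $F_i$, the ratio of two conjugates of $\gamma$ is $O(R^C)$, since this holds for $t$, $a$ and $a^*$. By the product formula, $\gamma$ has height $O(R^C)$. There are thus $O(R^C)$ values of $\gamma$, and we fix one. All the conjugates of $a$, in all the factors $F_i$, now have modulus $Y^2$ up to a factor $O(R^C)$.

We attach to $\lambda$ coordinates $\xi,\eta\in\OO_F$, factor by factor.
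\begin{enumerate}
\item[(I)] If $\theta$ is not a square in $F_i$, write $\lambda_i=\eta_i+\xi_i\sqrt\theta$. Then $a_i=\eta_i^2-\theta\xi_i^2$. Put $Y_i=Y$.
\item[(II)] If $\theta=\vartheta^2$ in $F_i$, let $\xi_i,\eta_i$ be the images of $\lambda_i$ under $\sqrt\theta\mapsto\vartheta,-\vartheta$. Then $a_i=\xi_i\eta_i$. We split the sum in two and choose the sign of $\vartheta$ in each part so that the condition is $\N\xi_i\le\N\eta_i$ or $\N\xi_i<\N\eta_i$. Put $Y_i=Y^2/|\xi_i|$.
\end{enumerate}
In both cases
\begin{equation}\label{sizes}
|\xi_i|\ll R^CY,\qquad|\eta_i|\ll R^CY_i,\qquad Y_i\gg R^{-C}Y.
\end{equation}
The elements $\xi$ and $\eta$ must be coprime outside $\Sigma$. The other arithmetic conditions are that $\lambda\fc^{-1}$ be integral and prime to $\Sigma$, and that $\fd\mid a$. These are congruences modulo an integer $m_1\ll R^C$, which we take divisible by all the finite places of $\Sigma$. They fix the valuations of $a$ above $\Sigma$.

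\emph{Step 2: reciprocity.} Suppose that $\xi\in F^\times$. We claim that
\begin{equation}\label{recip}
\prod_{w\mid\fa}\psi_w(n\nu t)=\prod_{w\mid\Sigma}\psi_w(n\beta t)\prod_{\substack{w\mid\xi\\ w\nmid\Sigma}}\psi_w\Bigl(\frac{c\,a^*}{\xi\eta}\Bigr),
\end{equation}
where $(\beta,c)=(\eta/\xi,n\gamma)$ on factors of type (I), and $(\beta,c)=(\vartheta,2\vartheta n\gamma)$ on factors of type (II).

In case (I) we have $\nu\equiv-\eta/\xi\bmod\fa$. Apply the identity $\prod_w\psi_w=1$ on $F_i$ to $nt\eta/\xi$, and use $\eta/a\equiv1/\eta\bmod\xi$ outside $\Sigma$. In case (II) we have $\nu=\vartheta$ at the primes dividing $\xi$ and $\nu=-\vartheta$ at those dividing $\eta$. Apply the same identity to $n\vartheta t$. This proves \eqref{recip}.

\emph{Step 3: exceptional $\xi$.} Write $\N\xi=q_0q$, where $q$ is the product of the primes $p\nmid m_1$ with $p\parallel\N\xi$. Call $\xi$ \emph{exceptional} if some conjugate of a component of type (I) has modulus less than $Y/Q_0$, or if $q_0>Q_0$.

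Restrict the components of type (II) to dyadic ranges. Then $\xi$ lies in a box, of volume $Z$ say, and each $\xi$ contributes $O(R^CX/Z)$ by \eqref{sizes}. The first condition holds for $O(R^CZ/Q_0)$ values of $\xi$. Each positive integer is the norm of $O(X^\eps)$ elements of the box, and $q_0$ is a squarefull number times a divisor of $m_1$. So the second condition holds for $O(R^CX^\eps ZQ_0^{-1/2})$ values. In total, the exceptional $\xi$ contribute $O(R^CX^{1+\eps}Q_0^{-1/2})$ in absolute value.

\emph{Step 4: large $\xi$.} Fix a non-exceptional $\xi$ with $\N\xi>Q$, so that $q>Q/Q_0$. Let $\fq$ be the part of $(\xi)$ above $q$. Its prime factors have degree one and are unramified, so $\fq$ is coprime to $\xi^*$ and hence to $\fq^*$. In the notation of Lemma~\ref{key}, the factors of \eqref{recip} at $w\mid\fq$ have product $\e(f(x(\eta))\overline{y(\eta)}/q)$. Modulo each $p\mid q$, the polynomial $f(X)$ is a unit times $X^2-x(\theta\xi^2)$ or $x(\xi)X$, so it is non-constant.

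After enlarging $m_1$ at the outset, all the other conditions and factors at finite places depend only on $\eta$ modulo $m_1q_0$. This includes the dependence of $\Phi(t)$ on the finite places. There remains the archimedean weight
\[
W(\lambda)\Phi(t)\prod_{w\mid\infty}\psi_w(n\beta t).
\]
It is bounded, and its derivatives in the variables $\eta_i/Y_i$ are $O(Q_0^C)$ in the range of summation. This range is bounded by $O(1)$ real hypersurfaces of bounded degree, which come from the inequalities between norms.

Cut each side of the box \eqref{sizes} for $\eta$ into $\lceil Q_0^{C_1}\rceil$ equal parts, with $C_1=C_1(d)$ large. The hypersurfaces meet a proportion $O(1/Q_0)$ of the cells. On each other cell, the weight is constant up to $O(1/Q_0)$. The cells have sides $\gg Q_0^{-C}Y$, while $\Lambda\ll R^CY$ and $m_1q_0\ll Q_0^C$. If $\delta_0$ is small enough, Lemma~\ref{key} therefore applies to every cell and every class modulo $m_1q_0$. Summing over $\xi$ and using Step~3, we find that the terms with $\N\xi>Q$ contribute $O(R^CX^{1-\delta})$.

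\emph{Step 5: small $\xi$.} If there is a factor of type (I), every $\xi$ with $\N\xi\le Q$ is exceptional. Suppose then that all factors have type (II). There are $O(Q^2)$ such $\xi$, and we fix one. The inequalities between $\N\xi_i$ and $\N\eta_i$ hold automatically, and each $Y_i$ equals $X^{1/(2d)}$ up to a factor $O(Q)$. On each class of $\eta$ modulo $m_1\N\xi$, the summand is a smooth function of $\eta$ which is homogeneous of degree $0$. Comparing the sum with an integral, we obtain
\[
c_\xi X+O\bigl((RQ)^CX^{1-1/(2d)}\bigr),
\]
where $c_\xi$ does not depend on $X$. The error is acceptable if $\delta_1$ is small.

We may use the same $Q$ and $Q_0$ for all $X'\in[X,2X]$. It follows that
\[
A(X')/X'-A(X)/X\ll R^CX^{-\delta}\qquad(X\le X'\le2X).
\]
So $A(X)/X$ converges, at the rate stated.
\end{proof}

By partial summation, the Dirichlet series
\begin{equation}\label{model}
\sum_{(\fa,\nu,t)}\Phi(t)(\N\fa)^{-s}\prod_{w\mid\fa}\psi_w(n\nu t)
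\end{equation}
is admissible with bound $R^C$, and has at most a simple pole.

We return to \eqref{poisson}. Let $n\ne0$, put $R_n=R(1+|n|)$, and let $\Sigma$ be the union of $S$ and of the places where $n$ is not a unit. The height of $n$ and the product of the norms of the finite places of $\Sigma$ are $O(R_n^C)$. Let $\fa$ be the denominator of $t$ outside $\Sigma$. By \eqref{fourier},
\[
\prod_{v\notin\Sigma}\widehat H_v(t,n;s)=\frac{(\N\fa)^{-s}}{\zeta_K^\Sigma(2s)}\prod_{\mathfrak p\mid\fa}(1+\N\mathfrak p^{-s})^{-1}\sum_{\nu^2\equiv\theta\bmod\fa}\ \prod_{w\mid\fa}\psi_w(n\nu t).
\]
This $\fa$ is characterized by the conditions $(t)=\fa^*\fa^{-1}$ outside $\Sigma$ and $\fa+\fa^*=\OO_F$. By M\"obius inversion, write
\[
\mathbf 1_{\fa+\fa^*=\OO_F}\prod_{\mathfrak p\mid\fa}(1+\N\mathfrak p^{-s})^{-1}=\sum_{\fd\mid\fa}h_s(\fd).
\]
Let $\fd=\fd_1\fd_2$, where $\fd_2$ is the largest divisor coming from an ideal of $\OO_K$. Inspecting each place of $K$, we see that $h_s(\fd)\ll(\N\fd)^\eps(\N\fd_1)^{-9/10}$ for $\sigma\ge9/10$.

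We also split the sum according to the denominator $\fb$ of $t$ above $\Sigma\smallsetminus S$. For fixed $\fb$, the function $\Phi_n\prod_{v\in\Sigma\smallsetminus S}\widehat H_v(\cdot,n;s)$ has size $O((R_n\N\fb)^C)$, and its norm $\|\cdot\|_1$ is $O(R_n^C\|\Phi_n\|_1(\N\fb)^{-1/2})$. Thus $Z_n$ is a sum over $(\fb,\fd)$ of multiples of series \eqref{model}. For given $\fa$ and $\fb$, there are $O(R^C)$ contributing points $t$. Estimating trivially for $\sigma\ge1+\eps$, we can apply Lemma~\ref{convex} with
\[
A=R_n^C\|\Phi_n\|_1,\qquad R_{\fb,\fd}=\N(\fb\fd)^C,\qquad w_{\fb,\fd}=(\N\fb)^{-1/2}(\N\fd_1)^{-3/2}(\N\fd_2)^{-3/4}.
\]
We may take $A'\ll R_n^C$, because $\fb$ is supported above $\Sigma$ and $\N\fd_2$ is the square of the norm of an ideal of $\OO_K$. Hence $Z_n$ is admissible with bound $R_n^C\|\Phi_n\|_1$, and has at most a simple pole. By \eqref{decay} we can sum over $n\ne0$. Since $\rho>1$, this and Section~\ref{zerofreq} prove Proposition~\ref{smooth}.

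\subsection{Conclusion}

For $v\in S$ we decompose $H_v^{-s}=\sum_{j\ge0}\phi_{v,j}$, where $\phi_{v,0}=h_{v,0}$ and $\phi_{v,j}=h_{v,j}-h_{v,j-1}$. If $v$ is finite, we take $h_{v,j}=H_v^{-s}\mathbf 1_{H_v\le2^j}$. If $v$ is infinite, we convolve this function, on the group $T(K_v)\times K_v$, with a smooth approximate identity at scale $2^{-4j}$.

Where $H_v\le2^j$, the coordinates $t$ and $u$ are $O(2^j)$. A translation of size $2^{-4j}$ then changes $H_v$ by a factor $1+O(2^{-j})$. At a finite place, a translation smaller than this by a constant factor does not change $H_v$ at all. So for $1\le\sigma\le2$ we have
\[
h_{v,j}-H_v^{-s}\ll|s|\,2^{-j/4}H_v^{-3/4},
\]
and the factor $|s|$ can be omitted if $v$ is finite.

For $\mathbf j=(j_v)_{v\in S}$, put $\phi_{\mathbf j}=\prod\phi_{v,j_v}$ and $|\mathbf j|=\sum j_v$. For $0\le\sigma\le2$, the size of $\phi_{\mathbf j}$ and the norm occurring in Proposition~\ref{smooth} are $O(2^{C|\mathbf j|})$. So $Z(\phi_{\mathbf j},s)$ is admissible with bound $2^{C|\mathbf j|}$. By Lemma~\ref{converge}, it is $O(|s|^d2^{-|\mathbf j|/4})$ for $1+\eps\le\sigma\le2$. Lemma~\ref{convex} shows that $Z_{U,H}(s)=\sum_{\mathbf j}Z(\phi_{\mathbf j},s)$ is admissible, and that
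\[
\lim_{s\to1}(s-1)^\rho Z_{U,H}(s)=\alpha^*\omega^S\int_{U(K_S)}H_S^{-1}\D^\times t\D u=(\rho-1)!\,c_{V,H}
\]
by \eqref{constant}. Theorem~\ref{main} now follows from \eqref{tauber}.

\section{The split surface over $\Q$}\label{proof2}

\subsection{First steps of the proof}

On $V_0$ we use the coordinates $t=x_0/x_2$ and $u=x_3/x_2$, so that
\[
H_v(t,u)=\max\{|t|_v,|t|_v^{-1},|u|_v,|u(u+t+t^{-1})|_v\}.
\]
By the symmetry $(t,u)\mapsto(-t,-u)$, we may count twice the points with $t=a/b$, where $a,b\ge1$ are coprime. The identity \eqref{balls} holds at every prime, including $2$, with $\mathcal R=\{0,-t-t^{-1}\}$ when $m>0$. The proof is the same.

We multiply these identities over all $p$ and expand. Let $g=\prod p^j$, $g_1=\gcd(g,a)$ and $g_2=\gcd(g,b)$. Write
\[
g=g_0g_1g_2,\qquad a=g_1a_1a_2,\qquad b=g_2b_1b_2,\qquad X=a_1a_2b_1b_2,
\]
where $a_1b_1$ collects the primes at which the centre $-t-t^{-1}$ is chosen, and $a_2b_2$ those at which the centre $0\in\mathcal R$ is chosen. The factors $1-p^{-s}$ and $1-p^{-2s}$ give M\"obius variables $k$ and $l$. The conditions on these positive integers are
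\begin{equation}\label{coprime}
\gcd(g_1a_1a_2,g_2b_1b_2)=\gcd(a_1,a_2)=\gcd(b_1,b_2)=\gcd(lg_0,X)=1,\qquad k\mid X.
\end{equation}
For $u\in\Q$ we obtain
\[
\prod_pH_p(t,u)^{-s}=\sum\frac{\mu(k)\mu(l)}{(kl^2g^2X)^s}\,\mathbf 1_{gu\in\varphi+\Z},\qquad
\varphi=-\frac{g_0g_1^2a_1a_2\overline{b_2}}{b_1}-\frac{g_0g_2^2b_1b_2\overline{a_2}}{a_1}.
\]
Put $Y=B/(kl^2g^2X)$ and $\Omega=\{x\in\R:H_\infty(t,x/g)\le Y\}$. Comparing coefficients, we find that $N_{U,H}(B)=N_0(B)+E(B)$, where
\[
N_0(B)=2\sum\mu(k)\mu(l)\meas\Omega,\qquad E(B)=2\sum\mu(k)\mu(l)\Psi,
\]
the sums run over \eqref{coprime}, and
\[
\Psi=\#(\Omega\cap(\varphi+\Z))-\meas\Omega.
\]
The set $\Omega$ is a union of $O(1)$ intervals in $[-gY,gY]$, so $\Psi\ll1$. It is empty unless $M:=\max(t,1/t)\le Y$.

\subsection{Summation of the main term}

The expansion above is also valid for adelic $u$. Integrating it shows that $N_0(B)=\sum_{t\in\Q^\times}\meas\{u\in\mathbb{A}_\Q:H(t,u)\le B\}$. In particular $N_0$ is non-decreasing.

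Let $5/6+\eps\le\sigma\le2$ and $I(t)=\int_\R H_\infty(t,u)^{-s}\D u$. We have
\[
I(t)\ll M^{1/2-\sigma},\qquad tI'(t)\ll|s|M^{1/2-\sigma}.
\]
The first bound follows as in Lemma~\ref{converge}. For the second, split the integral at $u=-(t+t^{-1})/2$, and substitute $u\mapsto-u-t-t^{-1}$ in the left half. On both halves we then have $t\,\partial_tH_\infty\ll M(1+|u|)\ll H_\infty$, and the endpoint contributes $O(M^{1-2\sigma})$. So the Mellin transform $\widetilde I(z)=\int_0^\infty I(t)t^{z-1}\D t$ is holomorphic and bounded for $|\Re z|\le1/3$. By Parseval's identity, on each vertical line in this strip,
\begin{equation}\label{parseval}
\int|\widetilde I(z)|^2\bigl(1+|z/s|^2\bigr)\,|\mathrm{d}z|\ll1.
\end{equation}
For $\sigma>1$, Mellin inversion gives
\[
\int B^{-s}\D N_0(B)=\frac{\zeta(2s-1)}{\pi i}\int_{\Re z=0}\widetilde I(z)G(s,z)\prod_\pm\zeta(s\pm z)^2\zeta(2s-1\pm z)\D z.
\]
The seven zeta factors correspond to the variables $g_i$, $a_i$, $b_i$. The Euler product $G$ accounts for $k$, $l$ and the pairs which are coprime in \eqref{coprime}. Its factors are
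\[
1+O\bigl(p^{-2\sigma+2|\Re z|}+p^{1-3\sigma+|\Re z|}+p^{2-4\sigma}\bigr).
\]
Hence $G$ is holomorphic and bounded for $\sigma\ge5/6+\eps$ and $|\Re z|\le1/3$.

As in Section~\ref{zerofreq}, we cross the line $\sigma=1$ by moving the contour to $\Re z=1/10$, and then we move it back. For $5/6<\sigma<1$, the continuation is the same integral, plus or minus the residues at $z=\pm(1-s)$ and $z=\pm(2-2s)$. Its only pole is $s=1$, and the estimates which follow also give polynomial growth.

Take $\sigma=5/6+\eps$, and use the convexity bound $\zeta(x+iy)\ll|y|^{(1-x)/2+\eps}$ for $0\le x\le1$, $|y|\ge1$. The residues at $\pm(2-2s)$ are
\[
\ll|\zeta(2s-1)\zeta(4s-3)\zeta(3s-2)^2\zeta(2-s)^2|\ll|s|^{1/6+1/3+1/2}=|s|.
\]
Those at $\pm(1-s)$ involve $\zeta(2s-1)^3\zeta(s)\zeta(3s-2)$ and first derivatives of its factors, and are smaller. Let $J\ge|s|$ run over dyadic values, and consider the range $|s|+|z|\asymp J$ of the integral. We use convexity for $\zeta(2s-1)$ and $\zeta(s\pm z)$. For the rest we use Cauchy's inequality, \eqref{parseval}, and the fourth moment bound $\int_{-J}^J|\zeta(x+iy)|^4\D y\ll J$ at $x=2\sigma-1$. The range contributes
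\[
\ll|s|^{1/6}J^{1/3}\cdot J^{1/2}\cdot|s|/J,
\]
and the sum over $J$ is $O(|s|)$. By \eqref{tauber} with $\mu=1$, there is a polynomial $P_0$ such that
\begin{equation}\label{N0}
N_0(B)=BP_0(\log B)+O(B^{11/12+\eps}).
\end{equation}

\subsection{Summation of the remainder}

\begin{lemma}\label{remainder}
There is a constant $c$ such that $E(B)=cB+O(B^{11/12+\eps})$.
\end{lemma}

\begin{proof}
As at the end of the proof of Lemma~\ref{roots}, it suffices to prove this for $B_0\le B\le2B_0$, with $c$ depending on $B_0$. Fix $k,l,g_0,g_1,g_2\le B$. An error
\begin{equation}\label{allowed}
O\bigl(B^{11/12+\eps}/(klg)\bigr)
\end{equation}
is then acceptable. Put $W=klgY$, so that $X=B/(lgW)$. The terms with $W>B_0^{1/12}$ have $k\mid X$ and $X\ll B^{11/12}/(lg)$, so they contribute \eqref{allowed}. From now on $W\le B_0^{1/12}$. Since $M\le Y$, both $a_1a_2$ and $b_1b_2$ lie between $(X/(gY))^{1/2}$ and $(XgY)^{1/2}$. In particular
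\begin{equation}\label{lower}
a_1a_2,\ b_1b_2\ge(B/W^3)^{1/2}>Q^2,\qquad\text{where }Q=B_0^{1/6}.
\end{equation}

We have $\overline{b_2}/b_1\equiv-\overline{b_1}/b_2+1/(b_1b_2)\bmod1$. So we may exchange $b_1$ and $b_2$, provided that we change the sign of the first term of $\varphi$ and translate $\Omega$ by $gt$. The same holds for $a_1$ and $a_2$, with $g/t$. After such changes, $\Omega$ still depends semialgebraically on $(t,Y)$ and consists of numbers $O(gY)$. The signs play no role. By this and the symmetry between $a$ and $b$, it is enough to treat the two cases below. In the first, we allow an extra restriction on $(a_1,a_2)$.

\emph{Case 1: $Q<b_1\le b_2$.} Restrict the four variables to dyadic ranges, with $b_2\asymp B_2$. This fixes the orders of magnitude of $X$, $Y$ and $W$. Fix $a_1,a_2,b_1$, and write $k=k_1k_2$ with $k_1=\gcd(k,a_1a_2b_1)$, so that $k_2\mid b_2$. We remove the condition $\gcd(b_2,lg_0a)=1$ by M\"obius inversion. We are left with $O(B^\eps)$ sums over $b_2=k'n$, where $k_2\mid k'$, $\gcd(k',b_1)=1$, and $n$ runs over the integers prime to $b_1$ in an interval.

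In these sums $\varphi=A\overline n/b_1+\beta n$ with $\gcd(A,b_1)=1$. On each of $O(1)$ subintervals, $\Psi$ is a signed sum of $O(1)$ values of the sawtooth function at $f(n)-\varphi$, where $f(n)\ll gY$ is an endpoint of $\Omega$. Vaaler's theorem \cite{Vaa} places the sawtooth function between two trigonometric polynomials of degree $J$, with constant terms $O(1/J)$ and $h$-th coefficients $O(1/|h|)$. Lemma~\ref{weil} therefore gives
\[
\sum_{b_2}\Psi\ll B^\eps\Bigl(\frac{B_2}{k_2J}+\frac{B_2}{k_2Q^{1/2}}+(JgYb_1)^{1/2}\Bigr).
\]
For each $k_1$ there are $O(B^\eps X/(k_1B_2))$ triples $(a_1,a_2,b_1)$. We also have $k(gY)^{1/2}\le W$, and \eqref{lower} gives $b_1^{1/2}/B_2\ll(b_1B_2)^{-1/4}\ll(W^3/B)^{1/8}$. The total is thus
\[
\ll B^\eps\frac Xk\bigl(J^{-1}+B^{-1/12}+J^{1/2}W^{11/8}B^{-1/8}\bigr).
\]
With $J\asymp B^{1/12}/W$, this is $O(XWB^{\eps-1/12}/k)$, which is \eqref{allowed}.

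\emph{Case 2: $a_1,b_1\le Q$.} By \eqref{lower}, the inequalities $a_2,b_2>Q$ are automatic. Fix $a_1$ and $b_1$, and put $q=a_1b_1$. For $\lambda\in(\Z/q\Z)^\times$, let $\Lambda_\lambda$ be the lattice $b_2\equiv\lambda a_2\bmod q$. On it, $\varphi$ is constant modulo $1$. Restrict $(a_2,b_2)$ to a dyadic box with sides $A_2,B_2$, so that $qA_2B_2\asymp X$. Let $\tau_\lambda$ be the first minimum of $\Lambda_\lambda$ for the norm $\max(|a_2|/A_2,|b_2|/B_2)$.

By Davenport's lemma \cite{Dav}, applied in a reduced basis, a lattice with first minimum $\tau$ has $\text{area}/\det+O(\tau^{-1})$ points in a semialgebraic subset of the box. If $\tau>2$, it has none, and the error is $O(\tau^{-2})$. We detect \eqref{coprime} at the primes dividing $klgq$ by inclusion and exclusion, which gives $O(B^\eps)$ sublattices $\Lambda'\subset\Lambda_\lambda$. At the other primes we use M\"obius inversion, which gives their multiples $h\Lambda'$. So the number of points of $\Lambda_\lambda$ which satisfy \eqref{coprime} and lie in such a subset is
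\[
\varrho\cdot\text{area}+O(B^\eps/\tau_\lambda),
\]
where $\varrho$ depends neither on the box nor on $B$.

Now $\Psi$ is the integral of $\mathbf 1_{x\in\Omega}$ against counting measure on $\varphi+\Z$ minus Lebesgue measure, over $x\ll gY$. This signed measure has total variation $O(gY)$. We may therefore replace the sum of $\Psi$ by $\varrho\iint\Psi\D a_2\D b_2$, with an error $O(B^\eps gY/\tau_\lambda)$ for each box. Both $\Psi$ and $W$ depend on $(a_2,b_2,B)$ only through $a_2/b_2$ and $B/(a_2b_2)$. Hence the sum of the integrals over all the boxes is exactly a constant times $B$.

It remains to sum the errors. Minkowski's theorem gives $\tau_\lambda\le(q/(A_2B_2))^{1/2}$. A vector $(x_1,x_2)$ lies in at most $\gcd(x_1,x_2,q)$ of the lattices $\Lambda_\lambda$. So $O(B^\eps\tau^2A_2B_2)$ of them contain a vector of norm at most $\tau$ off the axes. A non-zero vector of $\Lambda_\lambda$ on an axis has norm at least $q/(A_2+B_2)$. Therefore
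\[
\sum_\lambda\tau_\lambda^{-1}\ll B^\eps X^{1/2}+A_2+B_2\ll B^\eps X^{1/2}+(XgY)^{1/2}(a_1^{-1}+b_1^{-1}).
\]
We have $gYX^{1/2}\ll(BY)^{1/2}$, $(gY)^{1/2}\ll Q$ and $Y^{1/2}\ll Y\ll B^{1/12}/(klg)$. Summing over the boxes and over $a_1,b_1\le Q$, we get the error $O(B^{1/2+1/12+\eps}Q^2/(klg))$, which is \eqref{allowed}.
\end{proof}

\subsection{Conclusion}

The estimate \eqref{N0} and Lemma~\ref{remainder} give the asymptotic formula of Theorem~\ref{explicit}. The polynomial $P_0+c$ must be the polynomial $P$ of Theorem~\ref{main}.

Finally, let $p$ be a large prime. For integers $1\le b,\alpha\le p/3$, the points
\[
\bigl(p^3:pb^2:p^2b:pb\alpha:\alpha(p^2+b^2+b\alpha)\bigr)
\]
are distinct, lie in $U$ and have height exactly $p^3$. So $N_{U,H}(B)$ jumps by $\gg B^{2/3}$ at $B=p^3$. Since the main term is continuous, the error term is not $o(B^{2/3})$. This completes the proof of Theorem~\ref{explicit}.

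\end{document}
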